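\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Poi}{\mathrm{Poisson}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp Poisson approximation for symmetric exclusion\\ from arbitrary step profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

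\begin{document}
\maketitle

\begin{abstract}
We study the number $N$ of particles that a symmetric exclusion process, started from a product measure, places in a given set at a given time. On every graph we show that $\E N-\Var N$ lies between $\delta^2$ and $12\,\E[N]\,\delta\log(e/\delta)$, where $\delta$ is the largest value of a product of two one-particle probabilities. Hence, when $\E N$ converges, $N$ has a Poisson limit exactly when $\delta\to0$. For the particles beyond a level in $\Z^d$, started from any infinite step profile, it follows that convergence of the mean always gives a Poisson limit. This removes every condition on shape and dimension from a theorem of Conroy and Sethuraman. For nearest-neighbor jumps we find the optimal error bound, the exact order of the error for polynomial shapes, and the Gumbel scaling for stretched exponential shapes.
\end{abstract}

\section{Introduction}

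In the symmetric exclusion process, particles perform random walks with symmetric rates, except that a jump onto an occupied site is cancelled; see \cite{Lig85}. Suppose the particles live on $\Z^d$ and start in the half-space $\sH_d=\{x:x_1\le0\}$. Let $X_t$ be the largest first coordinate of a particle at time $t$, and let $N_t$ count the particles with $x_1>z$. Since $\{X_t\le z\}=\{N_t=0\}$, limit laws for the extremes come from Poisson limits for $N_t$ along suitable levels $z=z(t)$.

For independent walks on $\Z$, Arratia \cite{Arr83} obtained a Gumbel limit for $X_t$ and left the exclusion case open. Conroy and Sethuraman \cite{CS23} settled it. With Gonz\'alez Casanova \cite{CGS25}, they extended the one-dimensional result to point processes and to $K$-exclusion.

The work closest to ours is \cite{CS25}, which treats nearest-neighbor jumps in $d\ge2$ with particles initially filling a region
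\begin{equation}\label{eq:region}
\sR=\{x\in\sH_d:|x_i|\le g_i(-x_1),\ 2\le i\le d\}.
\end{equation}
The functions $g_i$ are assumed to be (A) nondecreasing, (B) continuously differentiable with unit increments controlled by $g_i'$, and (C) such that $g_i'/g_i\to0$. The main result, \cite[Theorem 4.1]{CS25}, states that if $\E N_t$ is bounded and $d\ge4$, then $\E N_t-\Var N_t\to0$, so that $N_t$ is asymptotically Poisson. In lower dimensions it also assumes
\begin{equation}\label{eq:extra}
E\big[G(\zeta_t-z)1(\zeta_t>z)\big]=\begin{cases}o(t^{-1/4}),&d=2,\\ o((\log t)^{-1/2}),&d=3,\end{cases}
\end{equation}
where $G=\prod_i(2g_i+1)$ and $\zeta_t$ is one coordinate of a single walk. Two questions are posed in \cite[Section 2.4]{CS25}. Is \eqref{eq:extra} needed? What are the right levels for shapes growing faster than polynomially?

We show that none of (A), (B), (C) or \eqref{eq:extra} is needed, nor is the form \eqref{eq:region} or the restriction to nearest-neighbor jumps (Theorem \ref{step}). The reason is a necessary and sufficient condition for Poisson convergence that holds on every graph (Theorem \ref{graph}). We also determine the size of the error (Theorems \ref{step}(c) and \ref{rates}), and we find the levels for stretched exponential shapes (Theorem \ref{gumbel}).

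\medskip
\noindent{\bf Organization of the paper.} Section \ref{discussion} describes the results and methods informally. Section \ref{prelim} sets up the model, Section \ref{main} states the main results, and Section \ref{applications} applies them to particular shapes. Sections \ref{toolproofs}--\ref{rateproof} contain the remaining proofs. The Appendix collects random walk estimates.

\section{Discussion of results}\label{discussion}

\subsection{Overview of results}

Let $N$ count the particles in a set $A$ at time $t$, and put $\lambda=\E N$ and $\sE=\lambda-\Var N$. When $\lambda$ is bounded, $\sE$ is comparable to the total variation distance from $N$ to the Poisson law. For $0\le s\le t$, let $u_s(x)$ be the probability that $x$ is occupied at time $s$. Let $v_s(x)$ be the probability that a walk at $x$ at time $s$ is in $A$ at time $t$. With $\delta=\sup_{s,x}u_s(x)v_s(x)$, we prove
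\[
\delta^2\le\sE\le12\,\lambda\,\delta\log(e/\delta).
\]
Thus the only obstruction to a Poisson limit is a bottleneck: a single site which, at a single time, has a good chance of carrying a particle into $A$.

For a step profile and $A=\{x_1>z\}$, the quantity $\delta$ is at most the probability $q$ that one walk started at the origin ends in $A$. If there are infinitely many particles and $\lambda$ is bounded, then $q\to0$. This is the whole deduction of the Poisson limit.

For nearest-neighbor jumps the bound improves to $\sE\le C\lambda q\sqrt{\log(e/q)}$, which is attained in every dimension. For polynomial shapes we find the order of $\sE$ exactly. For a cone in $\Z^2$, for example, it is $(\log t)(\log\log t)/t$, whereas \cite[Lemma 5.4]{CS25} gives the upper bound $(\log t)/\sqrt t$.

\subsection{Proof methods}

As in \cite{Lig09,CS23,CS25}, we start from the strong Rayleigh property \cite{BBL09} and from Liggett's comparison of two exclusion particles with two independent ones. These bound the sum of covariances by a time integral of $\sum|\nabla u_s|^2v_s^2$. The papers \cite{CS23,CS25} estimate $\nabla u_s$ directly, which is where the hypotheses on the shape enter.

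Our upper bounds use no gradient estimate. Instead we use that $\sum_xu_s(x)^{1+a}v_s(x)$ decreases in $s$, starts below $\lambda$, and dissipates at rate about $a\sum u_s^{a-1}|\nabla u_s|^2v_s$. This is the familiar semigroup interpolation of Bakry--\'Emery theory (see \cite{BGL14}). The integrand we need differs from the dissipation by the factor $u_s^{1-a}v_s/a\le\delta^{1-a}/a$, and $a=1/\log(e/\delta)$ gives the result. For the optimal bound on $\Z^d$, we split the evolution at time $t/2$, reverse time in the second half, and let $a$ vary over dyadic time blocks.

\subsection{Open problems}

1. We prove the factor $\sqrt{\log(e/q)}$ only for nearest-neighbor jumps. Does it hold for every symmetric jump law?

2. When $\lambda\to\infty$, the condition $\delta\to0$ still implies that $N$ is close to $\Poi(\lambda)$. We do not know a necessary and sufficient one-particle condition in that regime.

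\section{Definitions and preliminaries}\label{prelim}

Let $S$ be countable, and let $c(x,y)=c(y,x)\ge0$ be rates with $c(x,x)=0$ and $\bar c=\sup_x\sum_yc(x,y)<\infty$. A single walk has generator $Lf(x)=\sum_yc(x,y)(f(y)-f(x))$, semigroup $P_s$, and symmetric kernel $p_s(x,y)$. Let $\eta_t\in\{0,1\}^S$ be the exclusion process with these rates. The variables $\eta_0(x)$ are always independent, with means $\rho(x)\in[0,1]$; this includes every deterministic configuration.

Fix $A\subset S$ and $t>0$, and define
\[
N=\sum_{x\in A}\eta_t(x),\qquad\lambda=\E N,\qquad\sE=\lambda-\Var N.
\]
We assume $0<\lambda<\infty$. In the notation of \cite{CS25}, $\sE=\mathcal S_t+\mathcal C_t$. For $0\le s\le t$ put
\[
u_s=P_s\rho,\qquad v_s=P_{t-s}1_A,\qquad\mu_s=u_sv_s,\qquad\delta=\sup_{0\le s\le t}\|\mu_s\|_\infty.
\]
By symmetry of $p_s$, we have $\sum_x\mu_s(x)=\lambda$ for every $s$.

A \emph{step profile} is a function $\rho$ on $\Z^d$ that vanishes outside $\sH_d$. For step profiles we take translation invariant rates and $A=\{x:x_1>z\}$, and we write $\lambda=\lambda_t(z)$. We set
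\[
n=\lfloor z\rfloor+1,\qquad q=P(Y_t\ge n),
\]
where $Y$ is the first coordinate of a walk started at $0$. \emph{Nearest-neighbor} rates are $c(x,y)=\frac121(|x-y|=1)$. The coordinates are then independent copies of the rate one simple random walk $\zeta$ on $\Z$. Our time $t$ corresponds to time $dt$ in \cite{CS25}.

\subsection{The stirring process}

Exchange the contents of each pair $\{x,y\}$ at the times of an independent Poisson process of rate $c(x,y)$. Applied to $\eta_0$, this constructs $\eta_t$ \cite[Ch.~VIII]{Lig85}. One stirred label moves as a single walk. Two labels form a Markov chain on $\{(x,y):x\ne y\}$ whose semigroup $V_s$ has a symmetric kernel. Writing $(f\otimes f)(x,y)=f(x)f(y)$, we therefore have
\begin{equation}\label{eq:dual}
\E[\eta_s(x)\eta_s(y)]=V_s(\rho\otimes\rho)(x,y),\qquad x\ne y.
\end{equation}
Let $\Gamma[f](x,y)=c(x,y)(f(x)-f(y))^2$. The next identity is Liggett's; see \cite[Sections 3 and 4]{Lig09}.

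\begin{lemma}\label{duhamel}
For bounded $f$ and $r\ge0$, off the diagonal,
\[
P_rf\otimes P_rf-V_r(f\otimes f)=\int_0^rV_{r-s}\Gamma[P_sf]\,ds\ \ge0.
\]
\end{lemma}

\subsection{Negative association and Poisson approximation}

The law of $\eta_t$ is strongly Rayleigh \cite{BBL09}, and we use two consequences. First, increasing functions of disjoint finite sets of coordinates are negatively correlated \cite{BBL09}. Second, the number of particles in a finite set is distributed as a sum of independent Bernoulli variables \cite{Lig09}.

Let $\Pi=(\Pi(x))_{x\in A}$ consist of independent Poisson variables with means $u_t(x)$. Let $\eta^\circ_t$ be the system of independent walks started from $\eta_0$. The following combines known results of \cite{BH84,BHJ92}.

\begin{lemma}\label{stein}
We have
\[
\frac{\sE}{32(1\vee\lambda)}\le\dtv(N,\Poi(\lambda))\le\frac{\sE}{1\vee\lambda}.
\]
Moreover, $\dtv(\eta_t|_A,\Pi)\le\sE$ and $\dtv(\eta_t^\circ|_A,\Pi)\le\sum_x\mu_0(x)^2$.
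\end{lemma}

Both lemmas are proved in Section \ref{toolproofs}.

\subsection{Notation and conventions}

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $d$. In Sections \ref{applications} and \ref{rateproof} they may also depend on the shape and on the assumed bounds for $\lambda$. For the walk $\zeta$ started at $0$, put $\p_s(j)=P(\zeta_s=j)$, $T_s(j)=P(\zeta_s\ge j)$ and $\Lambda(\theta)=\cosh\theta-1$. Given $t>0$ and $n\ge1$, define $\theta,\bar\theta,m,I$ by
\begin{equation}\label{eq:tilt}
t\sinh\theta=n,\qquad\bar\theta=\theta\wedge1,\qquad m=\bar\theta^2t\cosh\theta,\qquad I=\theta n-t\Lambda(\theta).
\end{equation}

\section{Main results}\label{main}

\begin{theorem}\label{step}
Let $d\ge1$, let the rates on $\Z^d$ be symmetric and translation invariant, and let $\rho$ be any step profile.
\begin{enumerate}[(a)]
\item For all $t$ and $z$ with $\lambda<\infty$, we have $\sE\le12\lambda q\log(e/q)$.
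\item Suppose $\sum_x\rho(x)=\infty$ and $Y$ is not constant. If $z=z(t)$ satisfies $\limsup_{t\to\infty}\lambda_t(z)<\infty$, then $q\to0$ and $\sE\to0$ as $t\to\infty$.
\item For nearest-neighbor rates, $\sE\le C\lambda q\sqrt{\log(e/q)}$, where $C$ depends only on $d$.
\end{enumerate}
\end{theorem}

Theorem \ref{rates} shows that (c) is optimal in every dimension. Lemma \ref{stein} and the bound $\sum_x\mu_0(x)^2\le\sE$ of Proposition \ref{cut} now give the following.

\begin{corollary}\label{poisson}
In the setting of Theorem \ref{step}(b), the configurations $\eta_t|_A$, $\eta_t^\circ|_A$ and $\Pi$ are at total variation distance $o(1)$ from one another. If $\lambda_t(z)\to\lambda_\infty$, then $N\Rightarrow\Poi(\lambda_\infty)$.
\end{corollary}

Every region \eqref{eq:region} with $g_i\ge0$ is infinite. So Theorem \ref{step}(b) is \cite[Theorem 4.1]{CS25} with boundedness of the mean as its only hypothesis. Parts (a) and (b) are consequences of a statement about arbitrary graphs.

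\begin{theorem}\label{graph}
For all $S,c,\rho,A,t$ as in Section \ref{prelim},
\begin{equation}\label{eq:graph}
\delta^2\le\sE\le12\lambda\delta\log(e/\delta).
\end{equation}
Consequently, along any sequence of such systems with $\lambda\to\lambda_\infty\in(0,\infty)$,
\[
N\Rightarrow\Poi(\lambda_\infty)\quad\text{if and only if}\quad\delta\to0.
\]
The factor $\delta\log(e/\delta)$ in \eqref{eq:graph} cannot be replaced by a function that is $o(\delta\log(1/\delta))$ as $\delta\to0$.
\end{theorem}

On the lattice it is enough to inspect the times $0$ and $t$, whatever the sets involved.

\begin{theorem}\label{endpoints}
Fix nonzero, symmetric, translation invariant rates on $\Z^d$. Along any sequence of triples $(\rho,A,t)$ with $\lambda\to\lambda_\infty\in(0,\infty)$, we have $N\Rightarrow\Poi(\lambda_\infty)$ if and only if
\[
\sup_x\rho(x)p_t(x,A)\to0\qquad\text{and}\qquad\sup_{y\in A}\E\eta_t(y)\to0.
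\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Theorem \ref{endpoints} fails on general graphs. Take a star with center $o$, $K$ occupied leaves, and $K$ empty leaves forming $A$. Give each edge rate $1/K$ and let $t=1$. Then $\lambda\asymp1$ and both suprema are $O(1/K)$, but $\mu_{1/2}(o)\asymp1$.
\item Suppose a step profile, possibly changing with $t$, has $\rho(x)=1$ at some site with $x_1=0$. Then $\mu_0(x)=q$, so $\delta=q$ by \eqref{eq:deltaq} below. Given convergence of the mean, the Poisson limit therefore holds exactly when $q\to0$. This is also the condition for independent particles.
\end{enumerate}
\end{remark}

The proofs rest on two propositions. Put $D(f;g)=\sum_{x,y}\Gamma[f](x,y)g(x)g(y)$, the sum being over ordered pairs. The upper bound below with $r=t$ is the one used in \cite[Lemma 2.1]{CS25}.

\begin{prop}\label{cut}
For every $r\in[0,t]$,
\begin{equation}\label{eq:cut}
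0\le\sE-\sum_x\mu_r(x)^2\le\int_0^rD(u_s;v_s)\,ds+\int_r^tD(v_s;u_s)\,ds.
\end{equation}
In addition,
\begin{equation}\label{eq:exact}
\sE=\sum_x\mu_t(x)^2+\int_0^t\sum_{x\ne y}\Gamma[u_s](x,y)\,V_{t-s}(1_A\otimes1_A)(x,y)\,ds.
\end{equation}
\end{prop}

\begin{prop}\label{dissipation}
Let $J\subset[0,t]$ be an interval, let $0<a\le1$, and put $M_a(J)=\sup_{s\in J}\|u_s^{1-a}v_s\|_\infty$. Then
\begin{equation}\label{eq:diss1}
\int_JD(u_s;v_s)\,ds\le\frac{4\lambda}{a}M_a(J).
\end{equation}
For any number $\theta$ with $1\le\theta\le1/a$, we also have
\begin{equation}\label{eq:diss2}
\int_JD(u_s;v_s)\,ds\le\frac{40\lambda}{a\theta}M_a(J)+\bar c\,e^\theta\lambda\int_J\|\mu_s\|_\infty\,ds.
\end{equation}
Both bounds remain true with $u$ and $v$ interchanged.
\end{prop}

\section{Exact rates and a Gumbel limit theorem}\label{applications}

In this section the rates are nearest-neighbor. For a step profile let $w_j=\sum_{x:x_1=-j}\rho(x)$, so that
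\begin{equation}\label{eq:mean}
\lambda_t(z)=\sum_{j\ge0}w_jT_t(n+j).
\end{equation}

We begin with the polynomial shapes of \cite[Section 5]{CS25}. Take $\rho=1_\sR$ with $g_i(u)=c_iu^{\alpha_i}+r_i$, where $c_i>0$ and $\alpha_i,r_i\ge0$, and let $\beta=1+\sum_i\alpha_i$. For $d=1$ this is the full step, and $\beta=1$.

\begin{theorem}\label{rates}
Let $z=z(t)$ satisfy $\lambda_t(z)\asymp1$. Then $q\asymp(\log t/t)^{\beta/2}$ as $t\to\infty$, and
\[
\dtv(N,\Poi(\lambda))\asymp\dtv(\eta_t|_A,\Pi)\asymp\sE\asymp\Big(\frac{\log t}{t}\Big)^{\beta/2}\Omega_t,
\]
where
\[
\Omega_t=\begin{cases}\sqrt{\log t}&\text{if $d=1$ or all $\alpha_i>1$},\\ \log\log t&\text{if exactly one $\alpha_i$ equals $1$ and all others exceed $1$},\\ 1&\text{otherwise}.\end{cases}
\]
\end{theorem}

This applies to the levels of the Gumbel theorems in \cite{CS23,CS25} for these profiles. The proof is in Section \ref{rateproof}.

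Next we treat faster growth. The result shows that the order of $X_t$ passes through every power of $t$ between $1/2$ and $1$.

\begin{theorem}\label{gumbel}
Let $\rho$ be a step profile with all $w_j$ finite and $\log w_j\sim\kappa j^\gamma$, where $\kappa>0$ and $0<\gamma<1$. Put
\[
j_t=\Big(\frac{\kappa\gamma^2t}{2}\Big)^{1/(2-\gamma)},\qquad b_t=\frac{\gamma t}{2j_t},\qquad a_t=\min\{z\in\Z:\lambda_t(z)\le1\}.
\]
Then $a_t\sim(2/\gamma-1)j_t$. The points $(x_1-a_t)/b_t$, as $x$ ranges over the particles at time $t$, converge in law on each half-line $(y,\infty)$ to a Poisson process with intensity $e^{-x}dx$. In particular,
\[
\lim_{t\to\infty}P(X_t\le a_t+yb_t)=\exp(-e^{-y}),\qquad y\in\R.
\]
\end{theorem}

\begin{proof}
Let $R=t^{1/(2-\gamma)}$ and $W=R^\gamma=R^2/t$, so that $\sqrt t\ll R\ll t$. Suppose $z/R\to y>0$, and put $\Psi_y(\xi)=\kappa\xi^\gamma-(y+\xi)^2/2$.

By Lemma \ref{rw}(d), the terms of \eqref{eq:mean} with $j\le KR$ are at most $\exp\{W(\Psi_y(j/R)+o(1))\}$, uniformly in $j$. Equality holds when $j/R$ is bounded away from $0$. For $j>KR$ and large $t$, Lemma \ref{rw}(b) gives
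\[
-\log T_t(n+j)\gtrsim j^2/(t+j)\gtrsim K^{2-\gamma}j^\gamma.
\]
So if $K$ is large, these terms sum to at most $e^{-KW}$. Since $\log R=o(W)$, it follows that
\[
\log\lambda_t(z)=W\big(\max_{\xi\ge0}\Psi_y(\xi)+o(1)\big).
\]
The maximum is strictly decreasing in $y$. It vanishes at
\[
y_*=\max_{\xi\ge0}\big(\sqrt{2\kappa}\,\xi^{\gamma/2}-\xi\big)=(2/\gamma-1)\xi_*,\qquad\xi_*=(\kappa\gamma^2/2)^{1/(2-\gamma)}.
\]
Thus $a_t\sim y_*R=(2/\gamma-1)j_t$.

The strictly concave function $\Psi_{y_*}$ has its maximum at $\xi_*$. Hence, when $z\sim y_*R$, the terms with $|j/R-\xi_*|>\eps$ form a vanishing fraction of \eqref{eq:mean}, for each $\eps>0$. Note that $b_t=t/((y_*+\xi_*)R)$ and $1\ll b_t\ll R$. Let $h=O(b_t)$ be an integer, and let $k=a_t+1+j$ with $|j/R-\xi_*|\le\eps$. Lemma \ref{rw}(d) gives
\[
\frac{T_t(k+h)}{T_t(k)}=\exp\big(-hk/t+o(1)\big)=\exp\big(-h/b_t+O(\eps)+o(1)\big).
\]
Letting $\eps\to0$, we get $\lambda_t(a_t+h)\sim e^{-h/b_t}\lambda_t(a_t)$. The case $h=-1$ and the definition of $a_t$ show that $\lambda_t(a_t)\to1$. Therefore $\lambda_t(a_t+yb_t)\to e^{-y}$ for every $y\in\R$, and Corollary \ref{poisson} completes the proof.
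\end{proof}

\begin{remark}
Condition \eqref{eq:extra} can fail under (A)--(C). Take $d=2$, $g_2(u)=\exp((1+u)^\gamma)$ and $z=a_t$. The left side of \eqref{eq:extra} is at least $\sum_jw_j\p_t(n+j)$. By Lemma \ref{rw}(d) and the proof above, this sum is at least $(1+o(1))/b_t\asymp t^{-(1-\gamma)/(2-\gamma)}$. So \eqref{eq:extra} fails for $\gamma\ge2/3$, although the Poisson limit holds.
\end{remark}

\section{Proofs of the lemmas and propositions}\label{toolproofs}

\begin{proof}[Proof of Lemma \ref{duhamel}]
Let $f_s=P_sf$ and let $\mathcal V$ be the generator of $V$. On symmetric functions, $\mathcal V$ differs from the generator of two independent walks only by omitting the jumps $x\to y$ and $y\to x$. Therefore
\begin{align*}
(\partial_s-\mathcal V)(f_s\otimes f_s)(x,y)&=c(x,y)\big[(f_s(y)-f_s(x))f_s(y)+f_s(x)(f_s(x)-f_s(y))\big]\\
&=\Gamma[f_s](x,y).
\end{align*}
Both generators are bounded on $\ell^\infty$, so we may integrate the derivative of $s\mapsto V_{r-s}(f_s\otimes f_s)$.
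\end{proof}

\begin{proof}[Proof of Lemma \ref{stein}]
By \eqref{eq:dual} and Lemma \ref{duhamel}, $\E N^2\le\lambda^2+\lambda$. All quantities in the lemma thus converge along finite sets increasing to $A$, and we may assume that $A$ is finite.

Barbour and Hall \cite{BH84} proved that a sum of independent Bernoulli$(p_i)$ variables with mean $\lambda$ is at total variation distance between $\frac1{32}(1\wedge\lambda^{-1})\sum p_i^2$ and $(1\wedge\lambda^{-1})\sum p_i^2$ from $\Poi(\lambda)$. For the Bernoulli representation of $N$ we have $\sum p_i^2=\sE$. This gives the first claim.

For the second we follow \cite[Ch.~10]{BHJ92}. Let $Z_s$ be the process on $\Z_+^A$ with immigration rate $u_t(x)$ at $x$ and unit death rate per individual. Its stationary law is that of $\Pi$. For $F$ with values in $[0,1]$, put
\[
f(\xi)=-\int_0^\infty\big(E_\xi F(Z_s)-EF(\Pi)\big)\,ds.
\]
The generator of $Z$ maps $f$ to $F-EF(\Pi)$. Let $\Delta_x$ denote the increment on adding a point at $x$. Two added individuals both survive to time $s$ with probability $e^{-2s}$, so $|\Delta_x\Delta_yf|\le\int_0^\infty2e^{-2s}ds=1$.

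Let $\Xi=\eta_t|_A$. Let $\Xi^x$ be $\Xi$ conditioned on $\Xi(x)=1$, with the point at $x$ removed. By negative association and Strassen's theorem, there is a coupling with $\Xi^x\le\Xi$. Hence
\begin{align*}
|\E F(\Xi)-EF(\Pi)|&=\Big|\sum_{x\in A}u_t(x)\E[\Delta_xf(\Xi)-\Delta_xf(\Xi^x)]\Big|\\
&\le\sum_{x\in A}u_t(x)\big(\lambda-\E|\Xi^x|\big)=\lambda^2-\E[N(N-1)]=\sE.
\end{align*}

Finally, in the independent system each initial site $x$ contributes a point to $A$ with probability $\mu_0(x)$. Replacing this Bernoulli number of points by a Poisson number costs at most $\mu_0(x)^2$. Making all the replacements produces $\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
The stirring after time $r$ is independent of $\eta_r$. So by \eqref{eq:dual},
\[
\E[N(N-1)]=\sum_{x\ne y}V_r(\rho\otimes\rho)(x,y)\,V_{t-r}(1_A\otimes1_A)(x,y).
\]
Put $\phi=u_r\otimes u_r-V_r(\rho\otimes\rho)$ and $\psi=v_r\otimes v_r-V_{t-r}(1_A\otimes1_A)$. Lemma \ref{duhamel} gives $0\le\phi\le u_r\otimes u_r$ and $0\le\psi\le v_r\otimes v_r$. Since $\sE=(\sum_x\mu_r(x))^2-\E[N(N-1)]$,
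\begin{equation}\label{eq:split}
\sE-\sum_x\mu_r(x)^2=\sum_{x\ne y}\big[\phi\cdot(v_r\otimes v_r)+\psi\cdot(u_r\otimes u_r)-\phi\psi\big](x,y).
\end{equation}
Each summand is nonnegative, which is the lower bound in \eqref{eq:cut}.

By Lemma \ref{duhamel} and the symmetry of $V$,
\[
\sum_{x\ne y}\phi\cdot(v_r\otimes v_r)=\int_0^r\sum_{x\ne y}\Gamma[u_s]\cdot V_{r-s}(v_r\otimes v_r)\,ds.
\]
When $r=t$ we have $\psi=0$, and this gives \eqref{eq:exact}. In general, Lemma \ref{duhamel} gives $V_{r-s}(v_r\otimes v_r)\le v_s\otimes v_s$, so the integral is at most $\int_0^rD(u_s;v_s)\,ds$. In the same way,
\[
\sum_{x\ne y}\psi\cdot(u_r\otimes u_r)=\int_r^t\sum_{x\ne y}\Gamma[v_s]\cdot V_{s-r}(u_r\otimes u_r)\,ds\le\int_r^tD(v_s;u_s)\,ds.
\]
Dropping $\phi\psi$ in \eqref{eq:split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dissipation}]
We use only that $u_s=P_sf$ and $v_s=P_{t-s}g$, where $f$ and $g$ take values in $[0,1]$ and $\sum_xg(x)P_tf(x)=\lambda$. The last assertion therefore follows by reversing time.

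For $p,p'\ge0$ let
\[
B(p,p')=p^{1+a}-p'^{\,1+a}-(1+a)p'^{\,a}(p-p')\ge0.
\]
The map $s\mapsto P_{t-s}(u_s^{1+a})$ is continuously differentiable in $\ell^\infty$. Its derivative is $-P_{t-s}Q_s$, where
\[
Q_s(y)=\big[L(u_s^{1+a})-(1+a)u_s^aLu_s\big](y)=\sum_xc(x,y)B(u_s(x),u_s(y)).
\]
Thus $\int_0^tP_{t-s}Q_s\,ds\le P_t(f^{1+a})\le P_tf$. Summing against $g$ gives
\begin{equation}\label{eq:budget}
\int_0^t\sum_{x,y}c(x,y)\,v_s(y)\,B(u_s(x),u_s(y))\,ds\le\lambda.
\end{equation}

Now $D(u_s;v_s)$ is twice the sum over the pairs with $p:=u_s(x)>p':=u_s(y)$. For such a pair,
\begin{equation}\label{eq:taylor}
B(p,p')=a(1+a)\int_{p'}^p(p-w)w^{a-1}\,dw\ge\frac a2\,p^{a-1}(p-p')^2.
\end{equation}
So for $s\in J$,
\[
(p-p')^2v_s(x)v_s(y)\le\frac2a\,p^{1-a}v_s(x)\cdot v_s(y)B(p,p')\le\frac2a\,M_a(J)\,v_s(y)B(p,p').
\]
Together with \eqref{eq:budget}, this proves \eqref{eq:diss1}.

For \eqref{eq:diss2} we separate two kinds of pairs. If $p'\le e^{-\theta}p$, restrict the integral in \eqref{eq:taylor} to $[e^{-\theta}p,p/2]$ to get
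\[
B(p,p')\ge\tfrac12\,a\,p^{1+a}e^{-a\theta}(\theta-\log2)\ge\tfrac1{20}\,a\theta\,p^{a-1}(p-p')^2.
\]
As before, these pairs contribute at most $40\lambda M_a(J)/(a\theta)$. If $p'>e^{-\theta}p$, then $(p-p')^2\le e^\theta pp'$. These pairs contribute to $D(u_s;v_s)$ at most
\[
e^\theta\sum_{x,y}c(x,y)\mu_s(x)\mu_s(y)\le\bar c\,e^\theta\lambda\|\mu_s\|_\infty.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{mainproofs}

\begin{proof}[Proof of Theorem \ref{graph}]
The lower bound follows from \eqref{eq:cut}. For the upper bound take $r=t$ and $a=1/\log(e/\delta)$. Since $v_s\le1$,
\[
u_s^{1-a}v_s\le\mu_s^{1-a}\le\delta^{1-a}\le e\delta.
\]
Then \eqref{eq:cut} and \eqref{eq:diss1} give $\sE\le\lambda\delta+4e\lambda\delta\log(e/\delta)$, and $1+4e<12$. On $\Z$, weak convergence is convergence in total variation, so the criterion follows from Lemma \ref{stein}.

It remains to show that the logarithm is needed. In the $3$-regular tree $\mathbb T$, fix a geodesic $x_0,\dots,x_k$. Let $B_0$ be the component of $x_0$ after the edge $x_0x_1$ is deleted. Let $A_0$ be the component of $x_k$ after the edge $x_{k-1}x_k$ is deleted. Take $S=\mathbb T\times\{1,\dots,K\}$, with rate $1/K$ between any two sites lying over adjacent vertices. Let $A$ lie over $A_0$, and let the occupied sites be those over $B_0$.

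The functions $u_s,v_s$ are then those of the walk on $\mathbb T$ with unit edge rates, for every $K$. This walk ever reaches a given vertex at distance $j$ with probability $2^{-j}$. Hence $\delta\le2^{-k}$. From $x_0$ the walk eventually stays in $B_0$ with probability $2/3$. So as $s\to\infty$ and $t-s\to\infty$,
\[
u_s(x_j)\to\tfrac23\,2^{-j},\qquad v_s(x_j)\to\tfrac23\,2^{-(k-j)}.
\]

Computing the flux into $A$ gives $\lambda=K\int_0^t(u_s(x_{k-1})-u_s(x_k))\,ds$. Since $\Gamma[v_s]\le1/K$, Lemma \ref{duhamel} gives $V_{t-s}(1_A\otimes1_A)\ge v_s\otimes v_s-t/K$. By \eqref{eq:exact},
\[
\sE\ge2K\sum_{j=0}^{k-1}\int_0^t\big(u_s(x_j)-u_s(x_{j+1})\big)^2\big(v_s(x_j)v_s(x_{j+1})-t/K\big)\,ds.
\]
Letting $K\to\infty$ and then $t\to\infty$, we get $\liminf\sE/\lambda\ge\frac8{27}k2^{-k}$. As $\delta\le2^{-k}$ and $k$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}(a) and (b)]
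Since $\rho\le1_{\sH_d}$ and $Y$ is symmetric,
\begin{equation}\label{eq:uv}
u_s(x)\le P(Y_s\ge x_1),\qquad v_s(x)=P(Y_{t-s}\ge n-x_1).
\end{equation}
The increments of $Y$ are independent, so
\begin{equation}\label{eq:deltaq}
\mu_s(x)\le P(Y_s\ge x_1,\ Y_t-Y_s\ge n-x_1)\le q.
\end{equation}
The function $\delta\log(e/\delta)$ increases on $(0,1]$, so (a) follows from Theorem \ref{graph}.

For (b), note that $Y$ is the sum of a nonzero multiple of a simple random walk and an independent walk. Hence $\omega_t=\sup_jP(Y_t=j)\to0$. Given $K$, choose a finite set $F\subset\sH_d$ with $\sum_{x\in F}\rho(x)\ge K$, and let $R=\max_{x\in F}|x_1|$. Then
\[
\lambda\ge\sum_{x\in F}\rho(x)P(Y_t\ge n-x_1)\ge K(q-R\omega_t).
\]
Thus $\limsup q\le K^{-1}\limsup\lambda$ for every $K$. So $q\to0$, and (a) gives $\sE\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}(c)]
If $n\le0$, then $q\ge1/2$ and (a) suffices. Let $n\ge1$, and use the notation \eqref{eq:tilt}. By Lemma \ref{rw}(b), it is enough to show that $\sE\lesssim\lambda q\sqrt{1+m}$.

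Apply \eqref{eq:cut} with $r=t/2$. We have $\sum_x\mu_r(x)^2\le\lambda q$ by \eqref{eq:deltaq}. The substitution $(s,x_1)\mapsto(t-s,n-x_1)$ exchanges the two bounds in \eqref{eq:uv}, and these bounds are all we will use. So it suffices to estimate $\int_0^{t/2}D(u_s;v_s)\,ds$.

For $0\le\eps\le1/2$ put $a=\eps/(\theta\vee1)$ and $\theta'=\theta/(1-a)$. Then $0\le\theta'-\theta\le2\eps\bar\theta$, and
\[
\Lambda(\theta')-\Lambda(\theta)\le2\eps\bar\theta\sinh(\theta+\bar\theta)\lesssim\eps m/t.
\]
For $s\le t/2$, \eqref{eq:uv} and Lemma \ref{rw}(a) give
\begin{equation}\label{eq:chernoff}
u_s(x)\lesssim\frac{e^{-\theta'x_1+s\Lambda(\theta')}}{\sqrt{1+ms/t}},\qquad v_s(x)\lesssim\frac{e^{-\theta(n-x_1)+(t-s)\Lambda(\theta)}}{\sqrt{1+m}}.
\end{equation}
The dependence on $x_1$ cancels in $u_s^{1-a}v_s$. Since $q\asymp e^{-I}/\sqrt{1+m}$ by Lemma \ref{rw}(b), we obtain
\begin{equation}\label{eq:weighted}
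\|u_s^{1-a}v_s\|_\infty\lesssim q\,e^{C\eps ms/t}\,(1+ms/t)^{-(1-\eps)/2}.
\end{equation}

Cover $[0,t/2]$ by the blocks
\[
J_k=\{s\in[0,t/2]:2^k\le1+ms/t<2^{k+1}\},\qquad0\le k\le\log_2(1+m).
\]
On $J_k$ take $\eps=\eps_k=2^{-k-1}$. Then \eqref{eq:weighted} gives $M_a(J_k)\lesssim q2^{-k/2}$.

If $\theta\le1$, then $a=\eps_k$, and \eqref{eq:diss1} yields
\begin{equation}\label{eq:block}
\int_{J_k}D(u_s;v_s)\,ds\lesssim\lambda q\,2^{k/2}.
\end{equation}
The sum over $k$ is $O(\lambda q\sqrt{1+m})$, as required.

If $\theta>1$, then $a\theta=\eps_k$, and the first term of \eqref{eq:diss2} obeys the same bound \eqref{eq:block}. To sum the second terms, use \eqref{eq:weighted} with $\eps=0$ and the inequality $te^\theta\le2m$:
\[
\bar c\,e^\theta\lambda\int_0^{t/2}\|\mu_s\|_\infty\,ds\lesssim e^\theta\lambda q\,\frac{t}{\sqrt m}\lesssim\lambda q\sqrt m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoints}]
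The two suprema are $\|\mu_0\|_\infty$ and $\|\mu_t\|_\infty$, so necessity follows from Theorem \ref{graph}. For sufficiency, suppose $\lambda\le M$ and $\mu_s(x)\ge\eps$ for some $s$ and $x$. We show that one of the suprema exceeds a positive constant depending only on $\eps$, $M$ and the rates.

Choose $\mathbf e$ with $c(0,\mathbf e)>0$. The walk is the sum of a simple random walk along $\mathbf e$ and an independent walk. Hence $\|p_r(0,\cdot)-p_r(\mathbf e,\cdot)\|_1\to0$ as $r\to\infty$. Fix an integer $k>4M/\eps^2$, and choose $K$ so that this norm is at most $\eps/(2k)$ for $r\ge K$.

Both $u_s(x)$ and $v_s(x)$ are at least $\eps$. If $s\ge K$ and $t-s\ge K$, then $\mu_s(x+i\mathbf e)\ge\eps^2/4$ for $0\le i\le k$, which contradicts $\lambda\le M$. Suppose then that $s<K$. Choose a finite set $F$ with $p_r(0,F^c)\le\eps/2$ for all $r\le K$. Since $v_0(y)\ge p_s(y,x)v_s(x)$,
\[
\sum_{y\in x+F}\mu_0(y)\ge v_s(x)\sum_{y\in x+F}p_s(x,y)\rho(y)\ge\eps^2/2.
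\]
Thus $\|\mu_0\|_\infty\ge\eps^2/(2|F|)$. If $t-s<K$, the same argument applies to $\mu_t$.
\end{proof}

\section{Proof of Theorem \ref{rates}}\label{rateproof}

By Lemma \ref{stein}, both total variation distances are of order $\sE$, so we need only estimate $q$ and $\sE$. Throughout, $t$ is large, and
\[
\ell=\sqrt{t/\log t},\qquad\pi_s=\prod_{i=2}^d\min\{1,\ell^{\alpha_i}/\sqrt s\}.
\]
Note that $w_j\asymp(1+j)^{\beta-1}$.

\medskip
\noindent{\bf Step 1: the scales.} By Theorem \ref{step}(b), $q\to0$, so $n/\sqrt t\to\infty$. Lemma \ref{rw}(a) and (b) give $T_t(n+j)\lesssim qe^{-\theta j}$. By \eqref{eq:mean}, $1\asymp\lambda\lesssim q\bar\theta^{-\beta}$, and hence $\theta\to0$ while $\theta\sqrt t\to\infty$. Lemma \ref{rw}(c) now gives
\begin{equation}\label{eq:near}
T_t(n+j)\gtrsim q,\qquad0\le j\le1/\theta.
\end{equation}
So $\lambda\asymp q\theta^{-\beta}$, that is, $q\asymp\theta^\beta$. Also $q\asymp e^{-I}m^{-1/2}$ and $m\asymp\theta^2t$, whence $e^Im^{(\beta+1)/2}\asymp t^{\beta/2}$. Since $I\asymp m$, we conclude that
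\[
m\asymp\log t,\qquad\theta\asymp1/\ell,\qquad q\asymp\ell^{-\beta}\asymp e^{-I}/(\theta\sqrt t).
\]

\medskip
\noindent{\bf Step 2: the upper bound.} If $d=1$ or all $\alpha_i>1$, use Theorem \ref{step}(c). Assume now that some $\alpha_i\le1$. We have
\[
P(|x_i+\zeta_s|\le g_i(j))\lesssim(1+j/\ell)^{\alpha_i}\min\{1,\ell^{\alpha_i}/\sqrt s\}.
\]
Let $\theta'\in[\theta,2\theta]$ and $0<s\le t$. With $\p^{\theta'}_s$ the tilted law of the Appendix, \eqref{eq:maxatom} gives
\[
u_s(x)\lesssim\pi_s\,e^{-\theta'x_1+s\Lambda(\theta')}\sum_{j\ge0}\p_s^{\theta'}(x_1+j)\,e^{-\theta'j}(1+j/\ell)^{\beta-1}\lesssim\pi_s\,\frac{e^{-\theta'x_1+s\Lambda(\theta')}}{\sqrt{1+ms/t}}.
\]
This is the bound on $u_s$ in \eqref{eq:chernoff} with an extra factor $\pi_s$.

Repeat the proof of Theorem \ref{step}(c) with this bound. In the first half of the time interval, \eqref{eq:block} gains the factor $\sup_{J_k}\pi_s^{1-\eps_k}$. In the second half $u_s$ appears to the first power, so every block gains the factor $\pi_{t/2}$. Hence
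\[
\sE\lesssim q\Big(1+\sum_{1\le k\le\log_2(1+m)}2^{k/2}\sup_{s\in J_k}\pi_s^{1-\eps_k}+\pi_{t/2}\sqrt m\Big).
\]
The last term is bounded, since $\pi_{t/2}\lesssim\ell/\sqrt t$.

For $k\ge1$ and $s\in J_k$ we have $s\gtrsim2^k\ell^2$. If some $\alpha_i<1$, the sum is $O(\sqrt m\,\ell^{(\alpha_i-1)/2})=o(1)$. Otherwise let $\nu\ge1$ be the number of $\alpha_i$ equal to $1$. Then $\pi_s^{1-\eps_k}\lesssim2^{-k\nu/2}$ on $J_k$. So the sum is $O(\log\log t)$ if $\nu=1$, and $O(1)$ if $\nu\ge2$. In all cases $\sE\lesssim q\Omega_t$.

\medskip
\noindent{\bf Step 3: two adjacent labels.} Let $\ell^2\le s\le t/2$ and $r=t-s$. Let $h$ be an integer with $|h-s\sinh\theta|\le\sqrt s$, and let $x_1=h$ and $y=x+e_1$, where $e_1=(1,0,\dots,0)$. Put $H=e^{-\theta(n-h)+r\Lambda(\theta)}$. We claim that
\begin{equation}\label{eq:pair}
V_r(1_A\otimes1_A)(x,y)\gtrsim H^2/(\theta^2t).
\end{equation}
Lemma \ref{rw}(c) gives $v_s(x)v_s(y)\gtrsim H^2/(\theta^2t)\asymp H^2/\log t$. So it suffices to show that
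\[
\psi:=v_s(x)v_s(y)-V_r(1_A\otimes1_A)(x,y)\lesssim H^2/\sqrt t.
\]

We use Lemma \ref{duhamel}. The function $\Gamma[P_\tau1_A]$ equals $\frac12\p_\tau(n-j-1)^2$ on the pairs $\{x',x'+e_1\}$ with $x'_1=j$, and vanishes elsewhere. By negative correlation, the labels from $x$ and $y$ occupy such a pair at time $r-\tau$ with probability at most $U(x')U(x'+e_1)$, where $U=p_{r-\tau}(x,\cdot)+p_{r-\tau}(y,\cdot)$. Summing over the last $d-1$ coordinates of $x'$ gives
\[
\psi\le\int_0^r\sum_j\bar U(j)\bar U(j+1)\,\p_\tau(n-j-1)^2\,d\tau,
\]
where $\bar U(j)=\p_{r-\tau}(j-h)+\p_{r-\tau}(j-h-1)$. By \eqref{eq:maxatom} and the Chapman--Kolmogorov equation,
\[
\sup_j\bar U(j+1)\p_\tau(n-j-1)\lesssim\frac{H}{\sqrt{\tau(r-\tau)}},\qquad\sum_j\bar U(j)\p_\tau(n-j-1)\lesssim\frac H{\sqrt r}.
\]
Integrating over $\tau$ gives $\psi\lesssim H^2/\sqrt t$, which proves \eqref{eq:pair}.

\medskip
\noindent{\bf Step 4: the lower bound.} By \eqref{eq:cut} with $r=0$ and by \eqref{eq:near},
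\[
\sE\ge\sum_jw_jT_t(n+j)^2\gtrsim\ell^\beta q^2\asymp q.
\]
This settles the case $\Omega_t=1$.

For the other cases, take $s$ and $h$ as in Step 3. Since the $g_i$ are nondecreasing,
\[
u_s(x)-u_s(x+e_1)=p_s(x,\sR'),\qquad\sR'=\{y\in\sR:y+e_1\notin\sR\}.
\]
The set $\sR'$ has $w_j-w_{j-1}$ points with $y_1=-j$, where $w_{-1}=0$. So it has $w_{\lfloor\ell\rfloor}\asymp\ell^{\beta-1}$ points with $y_1\ge-\ell$.

Let $F$ be the set of $x$ with $x_1=h$ and $|x_i|\le g_i(\ell)+2\sqrt s$ for all $i\ge2$. Then $|F|\lesssim\ell^{\beta-1}/\pi_s$. Chebyshev's inequality in the last $d-1$ coordinates and Lemma \ref{rw}(c) in the first give
\[
\sum_{x\in F}\big(u_s(x)-u_s(x+e_1)\big)\gtrsim\ell^{\beta-1}\min_{0\le j\le\ell}\p_s(h+j)\gtrsim\ell^{\beta-1}\,\frac{e^{-\theta h+s\Lambda(\theta)}}{\sqrt s}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:pair},
\[
\sum_{x\in F}\Gamma[u_s](x,x+e_1)\,V_{t-s}(1_A\otimes1_A)(x,x+e_1)\gtrsim\frac{\pi_s\ell^{\beta-1}}{s}\cdot\frac{e^{-2I}}{\theta^2t}\asymp\frac{q\,\pi_s}{\ell s}.
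\]
There are at least $\sqrt s$ admissible values of $h$, so \eqref{eq:exact} yields
\[
\sE\gtrsim q\int_{\ell^2}^{t/2}\frac{\pi_s}{\ell\sqrt s}\,ds.
\]
If $d=1$ or all $\alpha_i>1$, then $\pi_s=1$ on this range, and the integral is of order $\sqrt{\log t}$. If exactly one $\alpha_i$ equals $1$ and the others exceed $1$, then $\pi_s=\ell/\sqrt s$, and the integral is of order $\log\log t$. \qed

\section{Appendix}

The estimates here are standard, and we include proofs because we need them uniformly in the parameters. For $\theta\ge0$ let
\[
\p_s^\theta(j)=e^{\theta j-s\Lambda(\theta)}\p_s(j).
\]
This is the law of a difference of independent Poisson variables with means $se^{\pm\theta}/2$. Its mean is $s\sinh\theta$ and its variance is $\sigma^2=s\cosh\theta$. Its centered characteristic function is
\[
\exp\{-\sigma^2(1-\cos\xi)+is\sinh\theta\,(\sin\xi-\xi)\},
\]
and $s\sinh\theta\le\sigma^2$. Fourier inversion and dominated convergence therefore give, uniformly in $\theta$,
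\begin{gather}
\sup_j\p_s^\theta(j)\lesssim(1+\sigma^2)^{-1/2},\label{eq:maxatom}\\
\sup_j\Big|\sigma\p_s^\theta(j)-\frac1{\sqrt{2\pi}}e^{-(j-s\sinh\theta)^2/(2\sigma^2)}\Big|\to0\quad\text{as }\sigma\to\infty.\label{eq:lclt}
\end{gather}

\begin{lemma}\label{rw}
In (a) and (c), $\theta>0$ is arbitrary and $\bar\theta=\theta\wedge1$. In (b) and (d) we use the notation \eqref{eq:tilt}.
\begin{enumerate}[(a)]
\item For all $s\ge0$ and $j\in\Z$, \ $T_s(j)\lesssim e^{-\theta j+s\Lambda(\theta)}(1+\bar\theta^2s\cosh\theta)^{-1/2}$.
\item For all $t>0$ and $n\ge1$, \ $T_t(n)\asymp e^{-I}(1+m)^{-1/2}$ and
\[
n^2/(t+n)\asymp m\lesssim I\le\log(1/T_t(n)).
\]
If $\theta\le1$, then $I\asymp m$.
\item Fix $K$. Suppose $s$ is large, $1\le1/\theta\le K\sqrt s$, and $|j-s\sinh\theta|\le K\sqrt s$. Then, with constants depending on $K$,
\[
\p_s(j)\gtrsim\frac{e^{-\theta j+s\Lambda(\theta)}}{\sqrt s},\qquad T_s(j)\gtrsim\frac{e^{-\theta j+s\Lambda(\theta)}}{\theta\sqrt s}.
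\]
\item We have $\partial I/\partial n=\theta$. If $t\to\infty$ and $\sqrt t\ll n\ll t$, then $\theta\sim n/t$, $I\sim n^2/(2t)$, and
\[
T_t(n)\sim\frac{\p_t(n)}{\theta}\sim\frac{e^{-I}}{\theta\sqrt{2\pi t}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All four parts come from the identity
\[
T_s(j)=e^{-\theta j+s\Lambda(\theta)}\sum_{i\ge0}e^{-\theta i}\p_s^\theta(j+i).
\]
The sum is at most $1$, and it is $O(1/(\bar\theta\sigma))$ by \eqref{eq:maxatom}. This gives (a), the upper bound on $T_t(n)$ in (b), and $T_t(n)\le e^{-I}$.

For the lower bound in (b), take $s=t$ and $j=n$, the mean of $\p^\theta_t$. If $\sigma$ is large, \eqref{eq:lclt} shows that the terms with $i\le\sigma\wedge\theta^{-1}$ contribute $\gtrsim\min\{1,1/(\bar\theta\sigma)\}$, and $\bar\theta\sigma=\sqrt m$. If $\sigma$ is bounded, then so is $n\le\sigma^2$, and $te^\theta/2\in[1,\sigma^2]$. The term $i=0$ is then bounded below, because the two Poisson variables equal $n$ and $0$ with probability bounded below. The comparisons between $n^2/(t+n)$, $m$ and $I=t\int_0^\theta w\cosh w\,dw$ follow by treating $\theta\le1$ and $\theta>1$ separately.

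Part (c) follows from \eqref{eq:lclt}, keeping the terms with $i\le1/\theta$. In (d), the statements about $\theta$ and $I$ are immediate from \eqref{eq:tilt}. Since $1\ll1/\theta\ll\sigma\sim\sqrt t$, \eqref{eq:maxatom} and \eqref{eq:lclt} show that $\p_t^\theta(n)\sim1/\sqrt{2\pi t}$ and that the sum is asymptotic to $1/(\theta\sqrt{2\pi t})$.
\end{proof}

\end{document}
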